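\documentclass[11pt]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\osc}{osc}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathcal{E}}

\title[Deterministic jumps without exponential sums]{Markov chains with deterministic jumps, without exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the lazy Markov chain on $\F_p$ whose moves are $x\mapsto f(x)\pm\gamma$, where the bijection $f$ extends a non-linear rational function of bounded degree. A theorem of J.~He, proved using the Weil bound and estimates for incomplete exponential sums, states that this chain mixes in $O(p^{1+\varepsilon})$ steps. We give a short, self-contained proof from the Cauchy--Schwarz inequality and the pigeonhole principle, with the bound $O(p\log^2p)$. The only arithmetic input is that $f(x+a)-f(x)=b$ has boundedly many solutions when $a\neq 0$. The argument also covers the square-and-add chain for $p\equiv 3\pmod 4$, and chains with bijective jumps which are not lazy.
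\end{abstract}

\maketitle

\section{Introduction}
Simple random walk on $\F_p$ needs order $p^2$ steps to mix. Chatterjee and Diaconis \cite{CD20} showed that a typical bijection, applied between the steps of the lazy walk, reduces this to order $\log p$, and they raised the problem of proving a speedup for explicit bijections. The model example is the Chung--Diaconis--Graham process \cite{CDG87},
\begin{equation}
\label{eq: cdg}
    X_{n+1}=aX_n+\varepsilon_{n+1}.
\end{equation}
He \cite{He22} replaced the linear map in \eqref{eq: cdg} by a non-linear rational bijection, and bounded the mixing time by $O(p^{1+\varepsilon})$ with tools from analytic number theory.

This paper gives an elementary proof of He's theorem. The proof uses no Fourier analysis and quotes no result from number theory or from the theory of Markov chains.

\subsection{Main results}
As in \cite{He22}, a bijection $f:\F_p\to\F_p$ belongs to $\mathcal{B}(p,d)$ if it agrees with $P/Q$ wherever $Q\neq 0$, for some coprime $P,Q\in\F_p[x]$ of degree at most $d$ whose ratio is neither a linear nor a constant function. The last assertion of the following theorem is \cite[Theorem 1.2]{He22}.

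\begin{theorem}
\label{thm: main}
Suppose that $p$ is prime, $f\in\mathcal{B}(p,d)$ and $\gamma\in\F_p^\times$. Take $\varepsilon_1,\varepsilon_2,\dotsc$ independent and uniform on $\{\gamma,-\gamma\}$, and let
\begin{equation}
\label{eq: chain}
    X_{n+1}=\begin{cases}f(X_n)+\varepsilon_{n+1} &\text{ with probability }1/2,
    \\ X_n &\text{ with probability }1/2.
    \end{cases}
\end{equation}
Write $\pi$ for the uniform distribution on $\F_p$. There is an absolute constant $c>0$ such that for every $n\geq 0$,
\begin{equation*}
    \sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq \exp\left(-\frac{cn}{d\,p\log^2p}\right).
\end{equation*}
In particular, for every $\varepsilon>0$ the left side is at most $e^{-Cn/p^{1+\varepsilon}}$, where $C=c\varepsilon^2/(4d)$.
\end{theorem}

\begin{remark}
Every function on $\F_2$ is linear or constant, so $\mathcal{B}(2,d)$ is empty. From now on $p$ is an odd prime.
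\end{remark}

\begin{remark}
Cheeger's inequality, as applied in \cite{He22}, produces a factor $\sqrt p$ in front of the exponential. This is harmless for the mixing time, but gives no information when $n\leq p$. The proof below has no such factor and treats all $n$ at once.
\end{remark}

Call $f:\F_p\to\F_p$ \emph{differentially $D$-uniform} \cite{N94} if for all $a\neq 0$ and all $b$, the equation $f(x+a)-f(x)=b$ has at most $D$ solutions. Counting roots of a polynomial shows that the members of $\mathcal{B}(p,d)$ have this property with $D=4d$, and it is all that we use about them.

\begin{theorem}
\label{thm: general}
If $f$ is any differentially $D$-uniform bijection of $\F_p$, then for every $n\geq 0$ the chain \eqref{eq: chain} satisfies
\begin{equation*}
    \sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq \exp\left(-\frac{n}{2^{23}D\,p\log^2p}\right).
\end{equation*}
\end{theorem}

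A proof through Cheeger's inequality has to show that \emph{every} set has a large boundary, and this is the task for which \cite{He22} needs the Weil bound. Our observation is that bad sets need not be excluded. It is enough that there are \emph{few disjoint} ones. A set $S$ whose boundary is small compared to $|S|^{1/2}$ contains many pairs $x,y$ for which both $x-y$ and $f(x)-f(y)$ are small. Differential uniformity limits the supply of such pairs, so there is room for only $O(D\log p)$ disjoint sets of this kind. Applied to the sets between two levels of a function $g:\F_p\to\mathbf{R}$, this gives our main tool,
\begin{equation}
\label{eq: sobolev intro}
    (\max g-\min g)^2\leq 2^{17}D\log^2(p)\,\E(g),
\end{equation}
where $\E$ is the energy defined in \eqref{eq: energy}. The theorem follows by taking $g$ to be the law of $X_n$.

The other two mixing time bounds of \cite{He22}, Theorems 1.8 and 4.5 there, require only a few more lines. They are contained in the following statements, in which $c>0$ is again absolute.

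\begin{theorem}
\label{thm: square}
Suppose that $p\equiv 3\pmod 4$, and run \eqref{eq: chain} with $f(x)=x^2$. Let $\pi'$ be the law of $U^2+\varepsilon_1$, where $U$ is uniform on $\F_p$ and independent of $\varepsilon_1$. Then $\pi'$ is the unique stationary distribution, and for every $n\geq 0$,
\begin{equation*}
    \sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi'\|_{TV}\leq \exp\left(-\frac{cn}{p\log^2p}\right).
\end{equation*}
\end{theorem}

\begin{theorem}
\label{thm: not lazy}
Let $f$ be a differentially $D$-uniform bijection of $\F_p$, and let $X_{n+1}=f(X_n)+\varepsilon_{n+1}$. Here the $\varepsilon_i$ are independent, with a common law on $\F_p$ giving mass at least $\kappa>0$ to each of two distinct points. Then for every $n\geq 0$,
\begin{equation*}
    \sup_{X_0\in\F_p}\|\Prob(X_n\in\cdot)-\pi\|_{TV}\leq \exp\left(-\frac{c\kappa^4n}{D\,p\log^2p}\right).
\end{equation*}
\end{theorem}

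\subsection{Related work}
For the linear chain \eqref{eq: cdg} with $a=2$, the sharp mixing time for almost all moduli is due to Eberhard and Varj\'u \cite{EV21}. For the whole class $\mathcal{B}(p,d)$, the only earlier proof we know of is the one in \cite{He22}. It combines the Weil bound, a mean value argument of Heath-Brown and Browning--Haynes for short exponential sums, an $L^1$ estimate for linear sums over unions of intervals, and Cheeger's inequality for directed graphs. None of these four ingredients is needed here. We keep two elementary points from \cite{He22}: a set with small boundary is a union of few progressions, and the divisibility argument in Lemma \ref{lem: roots}.

More is known for particular functions. He, Pham and Xu \cite{HPX22} used the expansion theorem of Bourgain and Gamburd to show that order $\log p$ steps suffice for $f(x)=1/x$. The graph of Section \ref{sec: counting} appears in their proof for that function. Shkredov \cite{S21} combined Cheeger's inequality with point-line incidence bounds to treat several related chains. For the square-and-add chain of \cite{DHI20} with $p\equiv 3\pmod 4$, his Remark 14 gives $O(p\log p)$, which is a logarithm better than Theorem \ref{thm: square}. These arguments depend on the special form of $f$.

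Several of our techniques are classical in other settings. Counting short differences by Cauchy--Schwarz is the method of Erd\H{o}s and Tur\'an for Sidon sets \cite{ET41}; see \cite{EGRT92} for two-dimensional arrays. Inequality \eqref{eq: sobolev intro} is a bound on effective resistance, and its proof is in the spirit of Benjamini and Kozma \cite{BK05}, who bound resistance through the ratios $|S|/|\partial S|^2$ on dyadic scales. The difference is that we do not bound these ratios, but only the number of disjoint sets on which they are large. Following the $L^2$ norm of a non-reversible chain step by step goes back to Mihail \cite{M89} and Fill \cite{F91}, and our use of \eqref{eq: sobolev intro} is a variant of Nash's method \cite{DSC96}.

\subsection{Outline}
Section \ref{sec: counting} contains the counting arguments and the proof of \eqref{eq: sobolev intro}. The proofs of Theorems \ref{thm: main} and \ref{thm: general} are completed in Section \ref{sec: main proof}. The remainder of Section \ref{sec: mixing} deals with Theorems \ref{thm: square} and \ref{thm: not lazy}.

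\subsection{Notation}
For $g:\F_p\to\mathbf{R}$, put $\|g\|^2=\sum_xg(x)^2$, $\nabla g(x)=g(x+1)-g(x)$ and $\osc(g)=\max g-\min g$. For $a\in\F_p$, let $\langle a\rangle$ be the absolute value of its representative in $(-p/2,p/2)$. Logarithms are natural unless a base is shown, so $\log p>1$.

\section{Counting sets with small boundary}
\label{sec: counting}
We start with the only step that involves rational functions.

\begin{lemma}
\label{lem: roots}
Every $f\in\mathcal{B}(p,d)$ is differentially $4d$-uniform.
\end{lemma}
\begin{proof}
We may assume that $d<p$, as otherwise the claim is trivial. Fix $a\neq 0$ and $b$. At most $2d$ points satisfy $Q(x)Q(x+a)=0$, and any other solution of $f(x+a)-f(x)=b$ is a root of
\begin{equation*}
    H(x)=P(x+a)Q(x)-P(x)Q(x+a)-bQ(x)Q(x+a).
\end{equation*}
As $\deg H\leq 2d$, it remains to check that $H$ is not the zero polynomial.

A polynomial of degree less than $p$ which is invariant under $x\mapsto x+a$ takes a single value on $\F_p$, and so is constant. If $H=0$, then $Q(x)$ divides $Q(x+a)$ by coprimality. Comparing leading terms gives $Q(x+a)=Q(x)$, so $Q$ is constant. Now $H=0$ says that the polynomial $P(x)/Q-bx/a$ is invariant too, and hence constant. This contradicts the definition of $\mathcal{B}(p,d)$.
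\end{proof}

For the rest of the section, $f$ is any differentially $D$-uniform bijection. Let $G$ be the union of two cycles on the vertex set $\F_p$, the first with edges $\{x,x+1\}$ and the second with edges $\{f^{-1}(x),f^{-1}(x+1)\}$. An edge lying in both is counted twice, so $G$ is a connected $4$-regular multigraph. The \emph{energy} of $g:\F_p\to\mathbf{R}$ is the sum over edges
\begin{equation}
\label{eq: energy}
    \E(g)=\sum_{\{x,y\}\in E(G)}(g(x)-g(y))^2=\|\nabla g\|^2+\|\nabla(g\circ f^{-1})\|^2.
\end{equation}
Let $\partial S$ denote the set of edges with exactly one endpoint in $S$. A non-empty proper subset $S\subset\F_p$ is a \emph{trap} if $|S|\geq 2|\partial S|^2$.

\begin{lemma}
\label{lem: traps}
A family of pairwise disjoint traps has at most $64D\log p$ members.
\end{lemma}
\begin{proof}
Give each ordered pair of distinct points the weight
\begin{equation*}
    w(x,y)=\max\big(\langle y-x\rangle,\langle f(y)-f(x)\rangle\big)^{-2}.
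\end{equation*}
For $1\leq r\leq (p-1)/2$, there are $8r$ vectors $(a,b)\in\F_p^2$ with $\max(\langle a\rangle,\langle b\rangle)=r$. Each equals $(y-x,f(y)-f(x))$ for at most $D$ pairs $x\neq y$. The total weight is therefore at most
\begin{equation*}
    \sum_{r=1}^{(p-1)/2}\frac{8D}{r}\leq 8D\int_{1/2}^{p/2}\frac{dt}{t}=8D\log p,
\end{equation*}
and it suffices to show that the pairs inside a trap $S$ have total weight at least $1/8$.

Let $s=|S|$ and $k=|\partial S|\geq 1$. In the first cycle, $S$ consists of at most $k/2$ maximal arcs, since each has two boundary edges. Cut these into shorter arcs with at most $L=\lceil 2s/k\rceil$ points each. This can be done with at most $k/2+s/L\leq k$ pieces. Do the same in the second cycle, and intersect the two partitions. This splits $S$ into at most $k^2$ cells.

If $x\neq y$ share a cell, then $\langle y-x\rangle$ and $\langle f(y)-f(x)\rangle$ are both at most $L-1<2s/k$, so $w(x,y)\geq k^2/(4s^2)$. By Cauchy--Schwarz and $s\geq 2k^2$, the number of these ordered pairs is at least
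\begin{equation*}
    \frac{s^2}{k^2}-s\geq\frac{s^2}{2k^2}.
\end{equation*}
Their total weight is thus at least $1/8$.
\end{proof}

Next we show that a function with large oscillation and small energy would produce too many traps.

\begin{proposition}
\label{prop: sobolev}
Let $R=2^{17}D\log^2p$. Then $\osc(g)^2\leq R\,\E(g)$ for all $g:\F_p\to\mathbf{R}$.
\end{proposition}
\begin{proof}
Let $m=\lceil 520D\log^2p\rceil$. We may assume that $g$ is not constant, and normalize it so that $\min g=0$ and $\max g=m$. For an edge $e=\{x,y\}$, let $I_e$ be the closed real interval with endpoints $g(x)$ and $g(y)$. For $1\leq j\leq m$, let $\ell_j(e)$ be the length of $I_e\cap(j-1,j)$, and set
\begin{equation*}
    A_j=\{x\mid j-1<g(x)<j\},\qquad \E_j=\sum_e\ell_j(e)^2.
\end{equation*}
Since $\sum_j\ell_j(e)=|g(x)-g(y)|$, we have $\sum_j\E_j\leq\E(g)$. Call $j$ \emph{light} if $\E_j\leq 1/64$. We will show that at most $m/2$ indices are light. This gives $\E(g)\geq m/128$, and so $\osc(g)^2=m^2\leq 128m\,\E(g)\leq R\,\E(g)$, as required.

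We first find a small cut for each light $j$. Let $b(t)$ be the number of edges with $t\in I_e$. No edge has $\ell_j(e)=1$, so every edge with $\ell_j(e)>0$ has an endpoint in $A_j$. There are at most $4|A_j|$ such edges, and Cauchy--Schwarz gives
\begin{equation*}
    \int_{j-1}^jb(t)\,dt=\sum_e\ell_j(e)\leq\sqrt{4|A_j|\E_j}\leq\tfrac14\sqrt{|A_j|}.
\end{equation*}
We can therefore choose $t_j\in(j-1,j)$, not a value of $g$, with
\begin{equation}
\label{eq: cut}
    1\leq b(t_j)\leq\tfrac14\sqrt{|A_j|},
\end{equation}
where the lower bound holds because $G$ is connected. In particular, $A_j$ is not empty.

Now sort the light indices into classes according to the value of $\lfloor\log_2|A_j|\rfloor$. There are at most $\lfloor\log_2p\rfloor+1\leq 2\log p$ classes. If $i<j<k$ lie in one class, then $S=\{x\mid t_i<g(x)<t_k\}$ is a trap. Indeed, it is a proper subset containing $A_j$, and since $|A_i|,|A_k|\leq 2|A_j|$, \eqref{eq: cut} gives
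\begin{equation*}
    |\partial S|\leq b(t_i)+b(t_k)\leq\tfrac12\sqrt{2|A_j|}\leq\sqrt{|S|/2}.
\end{equation*}
In a class $j_1<\dots<j_q$, the triples $(j_1,j_2,j_3),(j_3,j_4,j_5),\dotsc$ thus yield at least $q/2-1$ disjoint traps. By Lemma \ref{lem: traps}, $q\leq 128D\log p+2\leq 130D\log p$. Hence at most $260D\log^2p\leq m/2$ indices are light.
\end{proof}

\section{Mixing time bounds}
\label{sec: mixing}
We measure the distance from a probability distribution $\mu$ on $\F_p$ to $\pi$ by
\begin{equation*}
    \theta(\mu)=1-\frac{1}{p\|\mu\|^2}.
\end{equation*}
This is the squared sine of the angle between the vectors $\mu$ and $\pi$. Unlike the chi-square distance, it always lies in $[0,1)$, which is why our bounds have no prefactor.

\begin{lemma}
\label{lem: angle}
Every probability distribution $\mu$ on $\F_p$ satisfies
\begin{equation*}
    \|\mu-\pi\|_{TV}^2\leq\theta(\mu)\leq\frac{2\osc(\mu)^2}{\|\mu\|^4}.
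\end{equation*}
\end{lemma}
\begin{proof}
Let $t=1/(p\|\mu\|^2)\leq 1$. Then
\begin{equation*}
    \|\mu-\pi\|_{TV}=\sum_x\big(\tfrac1p-\mu(x)\big)_+\leq\sum_x\big|\tfrac1p-t\mu(x)\big|\leq\sqrt p\,\|\pi-t\mu\|=\sqrt{1-t},
\end{equation*}
which is the first inequality. For the second, put
\begin{equation*}
    v=\|\mu\|^2-\tfrac1p=\sum_x\mu(x)\big(\mu(x)-\tfrac1p\big)=\sum_x\big(\mu(x)-\tfrac1p\big)^2.
\end{equation*}
As $|\mu(x)-1/p|\leq\osc(\mu)$, the two sums show that $0\leq v\leq\osc(\mu)$ and $v\leq p\osc(\mu)^2$. Hence $\|\mu\|^4\theta(\mu)=v^2+v/p\leq 2\osc(\mu)^2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm: main} and \ref{thm: general}}
\label{sec: main proof}
It remains to see that one step of the chain lowers $\|\mu\|^2$ by at least a constant times $\E(\mu)$. This comes from the variance identity
\begin{equation}
\label{eq: variance}
    \sum_i\lambda_iz_i^2-\Big(\sum_i\lambda_iz_i\Big)^2=\sum_{i<j}\lambda_i\lambda_j(z_i-z_j)^2,\qquad\text{where }\sum_i\lambda_i=1.
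\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Replace $X_n$ by $X_n/(2\gamma)$, and $f$ by $x\mapsto(f(2\gamma x)-\gamma)/(2\gamma)$, which is again a differentially $D$-uniform bijection. The chain now moves from $x$ to $x$, $f(x)$ or $f(x)+1$, with probabilities $\frac12$, $\frac14$ and $\frac14$.

Fix $X_0$, let $\mu_n$ be the law of $X_n$, and write
\begin{equation}
\label{eq: notation}
    \nu_n=\mu_n\circ f^{-1},\qquad N_n=\|\mu_n\|^2=\|\nu_n\|^2,\qquad\theta_n=\theta(\mu_n).
\end{equation}
Then $\mu_{n+1}(y)=\frac12\mu_n(y)+\frac14\nu_n(y)+\frac14\nu_n(y-1)$. Apply \eqref{eq: variance} to this average, sum over $y$, and use $u^2+v^2\geq(u-v)^2/2$. We obtain
\begin{equation*}
\begin{split}
    N_n-N_{n+1}&=\frac18\sum_y\Big[(\mu_n(y)-\nu_n(y))^2+(\mu_n(y+1)-\nu_n(y))^2\Big]+\frac{\|\nabla\nu_n\|^2}{16}
    \\&\geq\frac{\|\nabla\mu_n\|^2+\|\nabla\nu_n\|^2}{16}=\frac{\E(\mu_n)}{16}.
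\end{split}
\end{equation*}
By Proposition \ref{prop: sobolev} and Lemma \ref{lem: angle},
\begin{equation}
\label{eq: nash}
    \E(\mu_n)\geq\frac{N_n^2\theta_n}{2R}.
\end{equation}
Since $N_{n+1}\leq N_n$, it follows that
\begin{equation*}
    \theta_n-\theta_{n+1}=\frac{N_n-N_{n+1}}{pN_nN_{n+1}}\geq\frac{\theta_n}{32Rp}.
\end{equation*}
As $\theta_0\leq 1$, Lemma \ref{lem: angle} gives $\|\mu_n-\pi\|_{TV}\leq\sqrt{\theta_n}\leq e^{-n/(64Rp)}$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: roots}, Theorem \ref{thm: general} applies with $D=4d$. This gives the first assertion with $c=2^{-25}$. The second follows from $\log p\leq(2/\varepsilon)p^{\varepsilon/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: square}}
When $p\equiv 3\pmod 4$, squaring agrees up to sign with a bijection, and we apply Theorem \ref{thm: general} to that bijection.

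\begin{proof}[Proof of Theorem \ref{thm: square}]
Let $h(x)=x^2$ if $x$ is a square, and $h(x)=-x^2$ otherwise. Since $-1$ is not a square, $h$ permutes the squares and $h(-x)=-h(x)$, so $h$ is a bijection. For $a\neq 0$, a solution of $h(x+a)-h(x)=b$ satisfies one of the four equations $\pm(x+a)^2\pm x^2=b$. Two of them have degree one and two have degree two, so $h$ is differentially $6$-uniform.

Let $Y_n$ be the chain \eqref{eq: chain} for $h$, started at $X_0$. The noise is symmetric, so $X_n^2$ and $Y_n^2$ are both Markov chains which stay at $z$ with probability $1/2$ and otherwise move to $(z+\varepsilon_{n+1})^2$. They therefore have the same law. By Theorem \ref{thm: general} for $Y_n$, the law of $X_n^2+\varepsilon_{n+1}$ is within $e^{-4\beta n}$ of $\pi'$ in total variation, where $4\beta=1/(6\cdot2^{23}p\log^2p)$. Thus $\delta_n=\|\Prob(X_n\in\cdot)-\pi'\|_{TV}$ satisfies
\begin{equation*}
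    \delta_{n+1}\leq\tfrac12\delta_n+\tfrac12e^{-4\beta n}.
\end{equation*}

We show by induction that $\delta_n\leq e^{-\beta n}$, which is trivial for $n=0$. Both $\pi'$ and the law of $X_1$ give mass at least $1/(2p)$ to $X_0^2+\gamma$, so $\delta_1\leq 1-1/(2p)\leq e^{-\beta}$. Since $\beta\leq 1/6$, we have $e^{-3\beta}\leq 1-2\beta$, and so the bound for some $n\geq 1$ implies
\begin{equation*}
    \delta_{n+1}\leq e^{-\beta n}\,\frac{1+e^{-3\beta}}{2}\leq e^{-\beta(n+1)}.
\end{equation*}
As the chain converges to $\pi'$ from every starting point, $\pi'$ is its unique stationary distribution.
\end{proof}

\subsection{A variant without laziness}
If $f$ is applied at every step, then each of the two terms in \eqref{eq: energy} is controlled by a different step of the chain. Following \cite{CD20}, we therefore take two steps at a time.

\begin{proof}[Proof of Theorem \ref{thm: not lazy}]
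After rescaling and adding a constant to $f$, we may assume that the two points are $0$ and $1$. Use the notation \eqref{eq: notation} for the present chain. Then $\mu_{n+1}$ is an average of translates of $\nu_n$, in which the translates by $0$ and $1$ have weight at least $\kappa$. By \eqref{eq: variance}, and then the triangle inequality,
\begin{equation*}
    N_n-N_{n+1}\geq\kappa^2\|\nabla\nu_n\|^2\geq\kappa^2\|\nabla\mu_{n+1}\|^2.
\end{equation*}
So $N_n$ and $\theta_n$ are non-increasing, and $N_{n-1}-N_{n+1}\geq\kappa^2\E(\mu_n)$ for $n\geq 1$. Also $\mu_n\geq\kappa\nu_{n-1}$ pointwise, whence $N_{n-1}N_{n+1}\leq\kappa^{-2}N_n^2$. Inequality \eqref{eq: nash} holds for any probability distribution, so with $\beta=\kappa^4/(2Rp)\leq 1/p$,
\begin{equation*}
    \theta_{n-1}-\theta_{n+1}=\frac{N_{n-1}-N_{n+1}}{pN_{n-1}N_{n+1}}\geq\beta\theta_n\geq\beta\theta_{n+1}.
\end{equation*}
Since $\theta_1\leq\theta_0=1-1/p\leq(1+\beta)^{-1}$, we get $\theta_n\leq(1+\beta)^{-n/2}\leq e^{-\beta n/4}$ for all $n\geq 0$. Lemma \ref{lem: angle} now gives the result.
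\end{proof}

\end{document}
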